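\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sX}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

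\title[Torsion points on theta divisors]{Torsion points on the theta divisor\\
of a curve with a large automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g \geq 2$ with an automorphism of order
$d \geq 2g+1$ that fixes a point.
For a prime $p \equiv 1 \bmod d$, Kobayashi and Yamazaki showed,
under hypotheses on the reduction of $X$, that one eigenspace
of the $p$-primary torsion of the Jacobian meets the theta divisor only
at the origin.
We remove these hypotheses, allow $p \equiv -1 \bmod d$, and exclude every
torsion point that has a non-zero multiple in the eigenspace.
For a simple Jacobian we go further.
No torsion point on the theta divisor has order divisible by a prime
$p \equiv -1 \bmod d$ with $p \geq g(g+1)/2+2$.
Moreover, for all primes $p$ with $O(d^{15})$ exceptions, the theta divisor
contains no non-zero torsion point of the formal group at $p$.
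\end{abstract}

\keywords{Theta divisor, Fermat quotient, KP flow, tau function,
complex multiplication}
\maketitle

\section{Introduction}

By a theorem of Raynaud \cite{Raynaud}, the theta divisor of a simple
complex Jacobian variety contains only finitely many torsion points.
The general explicit forms of this theorem that we know of
(see \cite{Hindry, GM1, GM2}) involve bounds that grow at least
exponentially with the genus.
For quotients of Fermat curves, Anderson \cite{Anderson} used
a $p$-adic tau function to exclude points whose order $p$ may lie
far below such bounds.
Kobayashi and Yamazaki \cite{KY} extended his result to points of order
$p^n$ and to curves with an automorphism of large order $d$.
Their theorem is restricted in two ways:
\begin{enumerate}
\item
It deals with one cyclic subgroup of the $p^n$-torsion, and with its
translates by certain points fixed by the automorphism.
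\item
It requires $p \equiv 1 \bmod d$.
\end{enumerate}

The aim of this paper is to go beyond both restrictions.
We describe the outcome for Fermat quotients of prime degree in
\S \ref{sect:intro-fermat}, and give the general statements in
\S \ref{sect:intro-main}.
The examples in \S \ref{sect:examples} show that several of our hypotheses
cannot be dropped.

\subsection{Fermat quotients of prime degree}\label{sect:intro-fermat}
Let $d \geq 5$ be a prime, and let $X$ be the smooth projective complex curve
given by
\begin{equation}\label{eq:curve}
 y^d = x^a (x-1)^b, \qquad 1<a, b<d, \quad a+b=d+1.
\end{equation}
It has genus $g=(d-1)/2$ and a single point $\infty$ above $x=\infty$.
Let $J$ be its Jacobian variety, with theta divisor
\begin{equation}\label{eq:theta}
 \Theta := \{ \sL \in J ~|~ H^0(X, \sL((g-1)\infty)) \neq 0 \}.
\end{equation}
The automorphism $(x,y) \mapsto (x, \zeta y)$, where $\zeta$ is a primitive
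$d$-th root of unity, makes $J$ a $\Z[\zeta]$-module.
The following theorem was proved by Anderson \cite{Anderson} for points of
order $p$, and by Grant \cite{Grant} for hyperelliptic $X$.

\begin{theorem}[Kobayashi--Yamazaki \cite{KY}]\label{thm:known}
If $\p$ is a prime of $\Z[\zeta]$ above $p \equiv 1 \bmod d$,
then $J[\p^\infty] \cap \Theta = \{ 0 \}$.
\end{theorem}

We will prove the following. Its hypothesis, which says that $J$ is simple,
excludes at most two values of $a$.

\begin{theorem}\label{thm:fermat}
Suppose $a^2-a+1 \not\equiv 0 \bmod d$.
\begin{enumerate}
\item
Let $p \equiv -1 \bmod d$ be a prime with $p \geq (d^2+15)/8$.
Then no torsion point on $\Theta$ has order divisible by $p$.
\item
With $O(d^{15})$ exceptions, every prime $p$ has the following properties:
$J[\p^\infty] \cap \Theta = \{ 0 \}$ for all $\p$ above $p$, and
$J[p^\infty] \cap \Theta = \{ 0 \}$ if $p$ has even order modulo $d$.
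\end{enumerate}
\end{theorem}

\begin{remark}
Grant's theorem on hyperelliptic $X$ also covers $J[\p^\infty]$ for a single
prime $\p$ above $p \equiv -1 \bmod d$.
Other Fermat quotients are studied in Simon's thesis \cite{Simon}, which we
have not been able to consult. As we understand it, it concerns a single
prime $\p$ of degree one or two and of large norm.
In Theorem \ref{thm:fermat} (1), the point may have components at all
$g$ primes above $p$, and its prime-to-$p$ part is arbitrary.
\end{remark}

\subsection{Main results}\label{sect:intro-main}
Now let $X$ be any smooth projective complex curve of genus $g \geq 2$ with
an automorphism $\delta$ of order $d \geq 2g+1$ fixing a point $\infty$.
Define $J$ and $\Theta$ as above, and put
\[ N := g(g+1)/2. \]
Let $\zeta$ be the value at $\infty$ of $z/\delta^* z$, where $z$ is a local
parameter. It is a primitive $d$-th root of unity.
Let $A \subset J$ be the largest abelian subvariety killed by the $d$-th
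cyclotomic polynomial in $\delta^*$.
The ring $O := \Z[\zeta]$ acts on $A$, with $\zeta$ acting as $\delta^*$.
We will see that $\dim A = \varphi(d)/2$ and that $X$ has good reduction at
all $p \nmid d$. If $d$ is prime or $J$ is simple, then $A=J$.

\begin{theorem}\label{thm:A}
Let $\p$ be a prime of $O$ above $p \equiv \pm 1 \bmod d$, and let
$\bar{\p}$ be its complex conjugate.
\begin{enumerate}
\item
No torsion point on $\Theta$ has a non-zero multiple in
$A[\p] + A[\bar{\p}]$.
\item
Every translate of $\Theta$ contains at most $N$ points of $A[\p^\infty]$.
\end{enumerate}
\end{theorem}

The next theorem treats all the primes above $p$ at once.

\begin{theorem}\label{thm:B}
Suppose that $A$ is simple. Let $p \equiv -1 \bmod d$ be a prime with
$p \geq N+2$. Then $\Theta$ contains no torsion point whose $p$-primary part
is a non-zero point of $A$.
In particular, if $J$ is simple, every torsion point on $\Theta$ has order
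prime to $p$.
\end{theorem}

The last theorem has no congruence condition.
For $p \nmid d$ and a field isomorphism $\iota : \C \to \C_p$, we write
$\hat{A}_\iota[p^\infty]$ for the group of points of $A[p^\infty]$ that
reduce to zero.

\begin{theorem}\label{thm:C}
Suppose that $A$ is simple. There is a non-zero multiple $\Delta$ of $d$,
given explicitly by \eqref{eq:Delta}, such that $\log |\Delta| = O(d^{15})$ and
\[ \hat{A}_\iota[p^\infty] \cap \Theta = \{ 0 \} \]
for every prime $p \nmid \Delta$ and every $\iota$.
For such $p$ we have $A[\p^\infty] \cap \Theta = \{ 0 \}$ for all $\p$ above
$p$. If moreover $-1$ is a power of $p$ modulo $d$, then
$A[p^\infty] \cap \Theta = \{ 0 \}$.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item
The group denoted by $\operatorname{Jac}(X)[p^n]_1$ in \cite{KY} is $A[\p^n]$
for a prime $\p$ above $p \equiv 1 \bmod d$.
Thus Theorem \ref{thm:A} (1) contains the main theorem
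\cite[Theorem 1.4]{KY}, with no assumption on ordinarity or on gap sequences.
It also contains the version in \cite{KY} for translates by
$\delta$-invariant points, since such points are killed by $d$.
\item
The bound of \cite[Theorem 1.5]{KY} for the number of $p$-torsion points of the
formal group on $\Theta$ is $p^{g-1}$.
For the curves considered here, when $J$ is simple and $p \nmid \Delta$,
Theorem \ref{thm:C} replaces it by $1$.
\item
The congruence condition in Theorem \ref{thm:A} (1) is optimal for the Klein
quartic, and the same curve shows that simplicity is needed in
Theorem \ref{thm:B} (Example \ref{ex:klein}).
Exceptional primes $p \nmid d$ do occur in Theorem \ref{thm:C}
(Example \ref{ex:two}).
\item
One would like to have the conclusion of Theorem \ref{thm:B} for all primes
larger than a polynomial in $d$, whatever their residue class.
We do not prove this. Theorem \ref{thm:C} gives a polynomial bound for the
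number of exceptional primes, but not for their size.
\end{enumerate}
\end{remark}

\subsection{Outline of the method}
The Lie algebra of $J$ has a basis of eigenvectors $\xi_\mu$ for $\delta$,
indexed by the Weierstrass gaps $\mu$ at $\infty$.
The vector $\xi_1$ is the direction of the first KP flow.
Over $\C$, the order of the theta function along this flow is given by a
formula of Segal and Wilson \cite[\S 8]{SW} (see also \cite{BV}), and the
same computation with Schur functions underlies \cite{Anderson} and \cite{KY}.
In \S \ref{sect:KP} we use instead the residue identity for a
Baker--Akhiezer function and its dual, which is familiar from soliton theory.
It gives, in every characteristic and at every point of $J$, a bound for each
elementary divisor of the cohomology along the flow.
Theorem \ref{thm:A} follows from this.

For the other two theorems we use Galois conjugates of a torsion point, in the
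tradition of Lang \cite{Lang} and Coleman \cite{Coleman}.
By the theory of complex multiplication, a finite group of order prime to $p$
rescales the coordinates $X_\mu$ of the formal group and preserves the torsion
points on $\Theta$.
Averaging over this group isolates a pure power of the largest coordinate of
the point. It is therefore enough to bound the order of the theta function
modulo $p$ along one vector $\xi_\mu$.
If $p \equiv -1 \bmod d$, we can arrange $\mu=1$ by choosing the place above
$p$, and we obtain Theorem \ref{thm:B}.

In general we need all the $\xi_\mu$ tangent to $A$.
The main observation is that, modulo an auxiliary prime $\ell$ with
$\ell \mu \equiv 1 \bmod d$, the $\ell$-th power of the vector field $\xi_\mu$
is a non-zero multiple of $\xi_1$.
This gives a polynomial bound for the order along $\xi_\mu$ in characteristic
zero. The leading coefficient of the tau function along $\xi_\mu$ is then an
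integer of controlled size, and Theorem \ref{thm:C} follows.

\subsection{Notations}
We write $A[\mathfrak{a}]$ for the points killed by an ideal or integer
$\mathfrak{a}$, and $A[\mathfrak{a}^\infty] := \bigcup_n A[\mathfrak{a}^n]$.
The fractional part of a real number $r$ is $\{ r \}$.
All constants implied by $O(\cdot)$ are absolute.

\section{The theta divisor along the KP flow}\label{sect:KP}

\subsection{Local equation of the theta divisor}\label{sect:local-eq}
Consider a smooth projective curve of genus $g \geq 2$ with a section
$\infty$ over a noetherian base, and let $\sJ$ be its Jacobian.
For a point $P$ of $\sJ$ with values in a local ring, let $\sL_P$ be the
corresponding invertible sheaf twisted by $(g-1)\infty$.
Its Euler characteristic is zero, so its cohomology is the kernel and cokernel
of a square matrix $\phi$, compatibly with base change \cite[\S 5]{Mumford}.
By duality, the transpose of $\phi$ computes the cohomology of
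$\Omega \otimes \sL_P^{-1}$. We put
\[ H(P) := H^1(\sL_P) = \coker \phi. \]
The element $\det \phi$ generates the Fitting ideal of $H(P)$.
Applied to the tautological point over a local ring of $\sJ$, this gives a
function $\theta$, well defined up to a unit, whose zero set is $\Theta$.

Suppose that the base is a field. Each $\xi \in H^1(\sO) = \Lie \sJ$ defines an
invariant vector field $\partial_\xi$. For a rational point $Q$ we set
\begin{equation}\label{eq:def-m}
 m_\xi(Q) := \inf \{ j \geq 0 ~|~ (\partial_\xi^j \theta)(Q) \neq 0 \}.
\end{equation}
By the Leibniz rule, this does not depend on the choice of $\theta$.

\subsection{Jets}
In the rest of this section, $Y$ is a smooth projective curve of genus
$g \geq 2$ over an algebraically closed field $k$ of any characteristic, with
Jacobian $J_Y$.
Let $z$ be a local parameter at a point $\infty$, and let $R \subset k((z))$ be
the coordinate ring of $Y \setminus \{ \infty \}$. Then
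\[ H^1(Y, \sO_Y) = k((z))/(R+k[[z]]). \]
We write $\xi_1$ for the class of $z^{-1}$.

Put $\Lambda_e := k[t]/(t^e)$.
A \emph{jet of length $e$} is a point $\gamma \in J_Y(\Lambda_e)$ with
$\gamma(0)=0$.
It is obtained by gluing the trivial sheaves on $\Spec R$ and on
$\Spec k[[z]]$ by a loop $h \in 1+t\Lambda_e((z))$.
Its velocity $\dot{\gamma} \in H^1(Y, \sO_Y) \otimes \Lambda_{e-1}$, that is,
its derivative translated to the origin, is the class of $\partial_t h/h$.

\begin{definition}
We call $\gamma$ a \emph{KP jet} if $\dot{\gamma} = c\, \xi_1$ for a unit
$c \in \Lambda_{e-1}$.
\end{definition}

Suppose that $(e-1)!$ is invertible in $k$, and let $\xi$ be the class of
$f \in k((z))$.
The loop $\exp(tf)$ defines a jet $\exp(t\xi)$ of constant velocity $\xi$.
The chain rule gives, for $Q \in J_Y(k)$,
\begin{equation}\label{eq:taylor}
 \theta(Q+\exp(t\xi)) = \sum_{j<e} (\partial_\xi^j \theta)(Q) \frac{t^j}{j!}.
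\end{equation}

\subsection{A residue computation}

\begin{lemma}\label{lem:residue}
Let $Q \in J_Y(k)$, let $\gamma$ be a KP jet of length $e$, and put
$\sL := \sL_{Q+\gamma}$.
Let $\psi \in H^0(\sL)$ and $\psi^* \in H^0(\Omega \otimes \sL^{-1})$ be
sections whose restrictions to $t=0$ are non-zero and vanish at $\infty$ to the
orders $\alpha$ and $\alpha^*$. Then $e \leq \alpha+\alpha^*+1$.
\end{lemma}

\begin{proof}
We may assume $e \geq 2$. Trivialize $\sL_Q$ over $k[[z]]$.
The sections of $\sL_Q$ and of $\Omega \otimes \sL_Q^{-1}$ on
$Y \setminus \{\infty\}$ then form $R$-modules $V \subset k((z))$ and
$V^* dz \subset k((z))dz$. We may write
\[ \psi \in h(V \otimes \Lambda_e) \cap \Lambda_e[[z]], \qquad
   \psi^* \in h^{-1}(V^* \otimes \Lambda_e) \cap \Lambda_e[[z]]. \]
Since $\gamma$ is a KP jet, we have $\partial_t h/h = cz^{-1}+r+u$ with
$r \in R \otimes \Lambda_{e-1}$ and $u \in \Lambda_{e-1}[[z]]$.
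The operator $\nabla := \partial_t - cz^{-1} - u$ satisfies
$\nabla(hv) = h(\partial_t v + rv)$.
Hence $\nabla^n \psi \in h(V \otimes \Lambda_{e-n})$ for $n<e$, and the residue
theorem shows that
\begin{equation}\label{eq:bilinear}
 \Res_{z=0}\, (\nabla^n \psi)\, \psi^* dz \equiv 0 \mod t^{e-n}.
\end{equation}

Lift $\psi, \psi^*, c, u$ to power series, and give both $t$ and $z$
weight one.
Let $w \leq \alpha$ be the lowest weight that occurs in $\psi$.
Among the terms of $\psi$ of weight $w$, let $\epsilon\, t^{w-\beta} z^\beta$ be
the one with the smallest $\beta$.
Define $w^* \leq \alpha^*$, $\beta^*$ and $\epsilon^*$ in the same way from
$\psi^*$, and put $n := \beta+\beta^*+1$.
If $e \leq n$, we are done, so suppose $n<e$.

The part of $\nabla$ that lowers the weight is $\partial_t - c(0)z^{-1}$.
Thus the part of $(\nabla^n \psi)\psi^*$ of weight $w+w^*-n$ is
\[ (-c(0))^n \epsilon \epsilon^*\, t^{w+w^*-\beta-\beta^*} z^{-1}
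   + (\text{terms with higher powers of } z). \]
Comparison with \eqref{eq:bilinear} gives $e-n \leq w+w^*-\beta-\beta^*$.
Therefore $e \leq w+w^*+1 \leq \alpha+\alpha^*+1$.
\end{proof}

\subsection{Elementary divisors}

\begin{proposition}\label{prop:elementary}
Let $Q \in J_Y(k)$ and let $\gamma$ be a KP jet. Write
\[ H(Q+\gamma) \cong \bigoplus_{i=1}^m k[t]/(t^{e_i}), \qquad
   e_1 \geq \cdots \geq e_m \geq 1. \]
Then $e_i \leq 2g+3-4i$ for all $i$.
In particular, $H(Q+\gamma)$ is killed by $t^{2g-1}$ and has length at most
$N=g(g+1)/2$.
\end{proposition}

\begin{proof}
Fix $i$, and replace $\gamma$ by its truncation of length $e_i$.
The matrix $\phi$ of $\sL := \sL_{Q+\gamma}$ is then equivalent to a diagonal
matrix with at least $i$ zeros on the diagonal.
So the image of $H^0(\sL) \to H^0(\sL_Q)$ has dimension at least $i$.
Let $\alpha$ be the smallest order of vanishing at $\infty$ of a section in this
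image. The sheaf $\sL_Q(-\alpha \infty)$ has degree $g-1-\alpha$, is special,
and has at least $i$ independent sections.
Clifford's theorem gives $g-1-\alpha \geq 2i-2$.
The same argument applies to $\Omega \otimes \sL^{-1}$.
By Lemma \ref{lem:residue}, we get $e_i \leq 2(g+1-2i)+1$.
Finally, the positive terms of the sequence $2g-1, 2g-5, 2g-9, \ldots$ add up to
$N$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $Q \in J_Y(k)$.
\begin{enumerate}
\item
If $\gamma$ is a KP jet of length greater than $N$, then $\theta(Q+\gamma)$
vanishes to order at most $N$ at $t=0$.
\item
If the characteristic of $k$ is zero or greater than $N$, then
$m_{\xi_1}(Q) \leq N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Up to a unit, $\theta(Q+\gamma)$ equals $t^{e_1+\cdots+e_m}$. This proves (1).
For (2), apply (1) and \eqref{eq:taylor} to the jet $\exp(t\xi_1)$ of length
$N+1$.
\end{proof}

\section{Curves with a large automorphism}\label{sect:auto}

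From now on, $X, \infty, \delta, d$ and $\zeta$ are as in
\S \ref{sect:intro-main}.

\subsection{The defining equation}
The following lemma is classical. We include the short proof.

\begin{lemma}\label{lem:equation}
The curve $X$ has an equation of the form \eqref{eq:curve}, with $d$ not
necessarily prime, in which $\delta(x,y)=(x,\zeta y)$ and $\infty$ is the point
above $x=\infty$.
\end{lemma}

\begin{proof}
If $X/\langle \delta \rangle$ had positive genus, the Riemann--Hurwitz formula
would give $2g-2 \geq d-1$. So the quotient is $\PP^1$, and we choose a
coordinate $x$ on it with its pole at the image of $\infty$.
By Kummer theory there is a function $y$ with $\delta^* y = \zeta y$ and
$y^d = \prod_{i=1}^r (x-x_i)^{a_i}$, where $0<a_i<d$.
The order $\sum a_i$ of its pole at $\infty$ is $1$ modulo $d$, by the definition
of $\zeta$.
Let $d_i$ be the order of $a_i$ in $\Z/d\Z$. The least common multiple of the
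$d_i$ is $d$. The Riemann--Hurwitz formula gives
\[ 1 < \sum_{i=1}^r \Bigl(1-\frac{1}{d_i}\Bigr) = 1+\frac{2g-1}{d}
   \leq 2-\frac{2}{d}, \]
so $r$ is $2$ or $3$.
If $r=3$, then $\sum 1/d_i \geq 1+2/d$, and $(d_1,d_2,d_3)$ is, up to order, one
of $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
In the first case $a_1+a_2=d$, so $d=n$. In the others $d=6, 12, 30$.
In each case $\sum 1/d_i = 1+1/d$, a contradiction.
Hence $r=2$ and $a_1+a_2=d+1$, and we may take $x_1=0$, $x_2=1$.
\end{proof}

Let $\sX$ be the normalization of $\PP^1_{\Z[1/d]}$ in $\Q(x,y)$.
It is a tame Kummer cover branched along three disjoint sections.
Hence it is smooth over $\Z[1/d]$, and its fibers are the smooth models of
\eqref{eq:curve}. Let $\sJ$ be its Jacobian.
Note that $\Theta$ is defined over $\Q$ and $\delta$ over $\Z[\zeta, 1/d]$.

\subsection{A basis of the coordinate ring}
Put $T := y/x$ and $w := 1/x$.
Then $z := 1/T$ is a local parameter along $\infty$, and $\delta^* T = \zeta T$.
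The equation \eqref{eq:curve} becomes $w = T^{-d}(1-w)^b$, so that
$w \in \Z[[T^{-d}]]$. For $n \geq 0$ we define
\[ f_n := T^n (1-w)^{-n'} = \sum_{j \geq 0} f_{n,j} T^{n-jd},
   \qquad n' := \lfloor nb/d \rfloor. \]
The $f_{n,j}$ are integers, $f_{n,0}=1$, and the Lagrange inversion formula gives
\begin{equation}\label{eq:lagrange}
 f_{n,j} = (-1)^{j-1} \frac{n'}{j} \binom{bj-n'-1}{j-1} \qquad (j \geq 1).
\end{equation}

\begin{lemma}\label{lem:gaps}
Let $Y$ be a geometric fiber of $\sX$, and let $R$ be the coordinate ring of
$Y \setminus \{ \infty \}$.
\begin{enumerate}
\item
The set of Weierstrass gaps of $Y$ at $\infty$ is
\[ WG := \{ n ~|~ 0<n<d\{ nb/d \} \}, \]
and the $f_n$ with $n \notin WG$ form a basis of $R$.
\item
We have $1 \in WG$. For $0<n<d$, at most one of $n$ and $d-n$ lies in $WG$,
and exactly one does if $n$ is prime to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
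Normalize the valuations above $x=0$ and $x=1$ so that $x$ and $x-1$,
respectively, have order one.
Then $f_n$ has order $\{ nb/d \}$ above $x=1$ and order $n/d-\{ nb/d \}$ above
$x=0$. It has a pole of order $n$ at $\infty$, and no other zero or pole.
So $f_n \in R$ if and only if $n \notin WG$.

Conversely, suppose that $f \in R$ has a pole of order $n$. By projecting to an
eigenspace we may assume $\delta^* f = \zeta^n f$.
Then $f/f_n$ is a non-zero rational function of $x$ without poles outside $x=0$.
It cannot vanish at $x=0$, and hence $f_n \in R$. This proves (1).

Part (2) follows from (1) and $1<b<d$. Indeed, $\{ nb/d \}+\{ -nb/d \} \leq 1$,
and if $n$ is prime to $d$, then $nb$ is congruent neither to $0$ nor to $n$
modulo $d$.
\end{proof}

We regard $WG$ as a subset of $\Z/d\Z$, and put
$\Phi := WG \cap (\Z/d\Z)^*$.
The classes $\xi_\mu$ of $T^\mu$ for $\mu \in WG$ are defined over $\Z[1/d]$, and
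they form a basis of $H^1(Y, \sO_Y)$ in every fiber.
They satisfy $\delta^* \xi_\mu = \zeta^\mu \xi_\mu$.
It follows that $\Lie A$ is spanned by the $\xi_\mu$ with $\mu \in \Phi$.
Thus $A$ has dimension $\varphi(d)/2$, and it has complex multiplication by $O$
of type $\Phi$.
We abbreviate $\partial_{\xi_\mu}$ to $\partial_\mu$ and $m_{\xi_\mu}$ to $m_\mu$.

\subsection{Reduction modulo an auxiliary prime}

\begin{proposition}\label{prop:auxiliary}
Let $\mu \in \Phi$, and let $\ell>N$ be a prime with $\ell \mu \equiv 1 \bmod d$.
Then $m_\mu(0) \leq \ell N$ in characteristic zero.
\end{proposition}

\begin{proof}
Let $Y$ be the fiber of $\sX$ over $k=\bar{\F}_\ell$.
The $\ell$-th power map on invariant vector fields of $J_Y$ corresponds to the
Frobenius map on $H^1(Y, \sO_Y)$ \cite[\S 15, Theorem 3]{Mumford}.
The latter sends $\xi_\mu$ to the class of $T^{\ell\mu}$, which has eigenvalue
$\zeta$. Hence $\partial_\mu^\ell = c\, \partial_1$ for some $c \in k$.

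We claim that $c \neq 0$. Otherwise $T^{\ell\mu} = r+u$ with $r \in R$ and
$u \in k[[z]]$, and we may take both to have eigenvalue $\zeta$.
Then $dr=-du$ is a regular differential on $Y$ with eigenvalue $\zeta$.
By duality, the eigenvalues on $H^0(Y, \Omega)$ are the $\zeta^{-\nu}$ with
$\nu \in WG$. Since $d-1 \notin WG$, we get $dr=du=0$.
So $r=r_1^\ell$ and $u=u_1^\ell$ with $r_1 \in R$ and $u_1 \in k[[z]]$.
This gives $T^\mu = r_1+u_1$, which contradicts $\xi_\mu \neq 0$.

Take $\theta$ in the local ring of $\sJ$ at the origin of the fiber over
$\F_\ell$.
By Corollary \ref{cor:order} (2), there is $j \leq N$ such that
$(\partial_1^j \theta)(0)$ is non-zero modulo $\ell$.
By the claim, the rational number $(\partial_\mu^{\ell j} \theta)(0)$ is also
non-zero modulo $\ell$. In particular, it is non-zero.
\end{proof}

\subsection{The leading coefficient of the tau function}\label{sect:tau}
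We use Linnik's theorem in the following form, due to Xylouris \cite{Xylouris}:
the least prime in an invertible residue class modulo $n$ is $O(n^{5.2})$.

Fix $\mu \in \Phi$. Choose an inverse of $\mu$ modulo $d$ between $d^2-d$ and
$d^2$, and let $\ell$ be the least prime congruent to it modulo $d^2$.
Then $\ell>d^2-d>N$ and $\ell = O(d^{10.4})$. Put
\[ M=M_\mu := \ell N = O(d^{12.4}), \qquad D := g-1+M\mu, \]
so that $2g-1 \leq D \leq dM$.

We compute modulo $t^{M+1}$ with the loop $h := \exp(tT^\mu)$.
For a Laurent series $f$ in $1/T$, let $f_+$ be the sum of its terms of degree at
least $g$ in $T$, and put $f_- := f-f_+$.
Let $\phi_{i,n}(t)$ be the coefficient of $T^i$ in $h^{-1}(hf_n)_+$.
Letting $i$ run over $g, \ldots, D$ and $n$ over the non-gaps in $[0,D]$, we
obtain a square matrix of size $M\mu$. We write its determinant as
\[ \tau_\mu(t) := \det(\phi_{i,n}(t)) = \sum_{s=0}^M c_{\mu,s} \frac{t^s}{s!}. \]
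This is a finite form of the tau function of \cite[\S 3]{SW}.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item
The $c_{\mu,s}$ are integers, and
$|c_{\mu,s}| \leq (dM)!\,(2d^2M^2)^M$.
\item
Let $k$ be an algebraically closed field in which $d \cdot M!$ is invertible.
Then $\tau_\mu(t)$ and $\theta(\exp(t\xi_\mu))$ agree up to a unit of
$k[t]/(t^{M+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $t^s/s!$ in $h^{-1}(hf_n)_+$ is
\[ \sum_{r=0}^s (-1)^{s-r} \binom{s}{r} T^{(s-r)\mu} (T^{r\mu} f_n)_+. \]
So the derivative $\phi_{i,n}^{(s)}(0)$ is an integer. It vanishes unless
$n+s\mu-i = jd$ for an integer $j \geq 0$, and in that case its absolute value is
at most $2^s |f_{n,j}|$.

Expand the determinant and apply the Leibniz rule. This writes $c_{\mu,s}$ as a
signed sum of $(M\mu)!\,(M\mu)^s$ products
$\prod_n \phi_{i_n,n}^{(s_n)}(0)$ with $\sum s_n = s$.
We have $\sum n \leq \sum i_n$, because the $i_n$ are the $M\mu$ largest integers
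not exceeding $D$.
Hence the indices $j_n$ that occur in a non-zero product satisfy
$\sum j_n \leq s\mu/d \leq M$.
For $n \leq D$ and $j \leq M$, formula \eqref{eq:lagrange} gives
$|f_{n,j}| \leq (dM)^j$.
So each product has absolute value at most $(2dM)^M$, and (1) follows.

(2) Put $\Lambda := k[t]/(t^{M+1})$. The cohomology of $\sL_{\exp(t\xi_\mu)}$ is
the kernel and cokernel of the map
$R \otimes \Lambda \to T^g\Lambda[T]$, $f \mapsto (hf)_+$.
We compose it with the automorphism $h^{-1}$ of $T^g \Lambda[T]$ and get
\[ f \mapsto h^{-1}(hf)_+ = f_+ + h^{-1}(hf_-)_+. \]
The last term has degree at most $D$.
So this map preserves the submodules of elements of degree at most $D$, and it
induces an isomorphism on the quotients by them, since every integer greater than
$D$ is a non-gap.
Thus $(\phi_{i,n})$ is a presentation matrix of $H(\exp(t\xi_\mu))$, and its
determinant generates the Fitting ideal.
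\end{proof}

By Proposition \ref{prop:auxiliary}, \eqref{eq:taylor} and Lemma \ref{lem:tau} (2)
with $k=\C$, the integers $c_{\mu,0}, \ldots, c_{\mu,M}$ are not all zero.
Let $c_\mu$ be the first non-zero one, and define
\begin{equation}\label{eq:Delta}
 \Delta := d \prod_{\mu \in \Phi} (M_\mu+1)!\; c_\mu.
\end{equation}

\begin{proposition}\label{prop:Delta}
We have $\log |\Delta| = O(d^{15})$.
If $p \nmid \Delta$, then $m_\mu(0) \leq p-2$ in characteristic $p$ for all
$\mu \in \Phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tau} (1), each of the fewer than $d$ factors indexed by $\Phi$
has logarithm $O(dM_\mu \log d) = O(d^{13.4} \log d)$ in absolute value.
This proves the first assertion.
If $p \nmid \Delta$, then $p \geq M_\mu+2$, and $\tau_\mu(t)$ is non-zero modulo
$p$. Lemma \ref{lem:tau} (2) and \eqref{eq:taylor} give
$m_\mu(0) \leq M_\mu \leq p-2$.
\end{proof}

\section{Torsion points over $p$-adic fields}\label{sect:padic}

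\subsection{Decomposition of the $p$-divisible group}\label{sect:decomp}
Let $p \nmid d$ be a prime, and identify $\C$ with $\C_p$ by an isomorphism
$\iota$. Let $v$ be the valuation with $v(p)=1$, and let $O_{\C_p}$ be the
valuation ring.
We write $k=\bar{\F}_p$ for the residue field and $W=W(k) \subset O_{\C_p}$ for its
ring of Witt vectors.
The reduction of $Q \in J(\C_p) = \sJ(O_{\C_p})$ is denoted by $\bar{Q}$.
Torsion points of order prime to $p$ lie in $\sJ(W)$.
The valuation $v$ determines a prime $\p_\iota$ of $O$, and every prime above $p$
is obtained from some $\iota$.

The ring $\Z_p[\Z/d\Z]$ is a product of unramified discrete valuation rings, one
of degree $|C|$ for each orbit $C$ of multiplication by $p$ on $\Z/d\Z$.
Accordingly, the action of $\delta$ gives a decomposition of $p$-divisible groups
over $W$:
\[ \sJ[p^\infty] = \prod_C G_C. \]
The group $A[p^\infty]$ is the product of the $G_C$ with $C \subset (\Z/d\Z)^*$.
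These factors are the $A[\p^\infty]$ for $\p$ above $p$, and
$A[\p_\iota^\infty] = G_{\langle p \rangle}$, where $\langle p \rangle$ is the orbit
of $1$.

The dimension of $G_C$ is $|C \cap WG|$.
By the Hodge decomposition of $H^1(X, \C)$, its height is
$|C \cap WG| + |(-C) \cap WG|$. This is at most $|C|$ by
Lemma \ref{lem:gaps} (2).
On the other hand, the height of the connected part of $G_C$ is a multiple of
$|C|$. Therefore $G_C$ is connected if $C$ meets $WG$, and \'etale otherwise.
The points of the \'etale factors lie in $\sJ(W)$.
We identify each connected factor with a formal group; the formal group of $\sJ$
over $W$ is their product.

Let $G$ be a one-dimensional formal group of height $f$ over $W$, with parameter
$t$. The Newton polygon of $[p](t)$ shows that a point $Z$ of exact order $p^n>1$
satisfies
\begin{equation}\label{eq:valuation}
 v(t(Z)) = \frac{1}{(p^f-1)p^{f(n-1)}}.
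\end{equation}

\subsection{One-dimensional factors}
In this subsection we assume
\begin{equation}\label{eq:dim-one}
 \langle p \rangle \cap WG = \{ 1 \}.
\end{equation}
By Lemma \ref{lem:gaps} (2), this holds if $p \equiv \pm 1 \bmod d$.
Then $G := G_{\langle p \rangle}$ is a one-dimensional formal group with Lie
algebra $W\xi_1$. Its height $f$ is the order of $p$ modulo $d$.
Let $t$ be a parameter on $G$.

\begin{proposition}\label{prop:one-dim}
Assume \eqref{eq:dim-one}, and let $Q \in J(\C_p)$.
\begin{enumerate}
\item
There are at most $N$ points $Z$ of $G$ with $Q+Z \in \Theta$.
\item
Let $Z \neq 0$ be a torsion point of $G$, and put $\pi := t(Z)$.
If $Q$ is congruent modulo $\pi^{2g}$ to a point of $\sJ(W)$, then
$Q+Z \notin \Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The parametrization of $G \otimes k$ by $t$ gives a jet $\gamma_e$ of each length
$e$. Its velocity lies in the Lie algebra of $G \otimes k$ and is non-zero at
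$t=0$. So $\gamma_e$ is a KP jet.

(1) The function $Z \mapsto \theta(Q+Z)$ on $G$ is a power series in
$O_{\C_p}[[t]]$. By Corollary \ref{cor:order} (1), it has a unit coefficient in
some degree at most $N$. Hence it has at most $N$ zeros in the open unit disc.

(2) By \eqref{eq:valuation}, we have $v(\pi) \leq 1/(p^f-1) \leq 1/d < 1/(2g)$.
So $B := O_{\C_p}/(\pi^{2g})$ is an algebra over $W/pW = k$, and $t \mapsto \pi$
defines a homomorphism $\Lambda_{2g} \to B$.
By assumption, it carries $\bar{Q}+\gamma_{2g}$ to the image of $Q+Z$ in $\sJ(B)$.
Hence
\[ H(Q+Z) \otimes_{O_{\C_p}} B \cong
   H(\bar{Q}+\gamma_{2g}) \otimes_{\Lambda_{2g}} B, \]
and this module is killed by $\pi^{2g-1}$ by Proposition \ref{prop:elementary}.

Suppose $Q+Z \in \Theta$. Then $H(Q+Z)$ is a finitely generated module of positive
rank over the valuation ring $O_{\C_p}$, so it surjects onto $O_{\C_p}$.
Thus $B$ is killed by $\pi^{2g-1}$, which is absurd.
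\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Part (2) is Proposition \ref{prop:one-dim} (1), applied with $\p_\iota = \p$.

For (1), let $P$ be a torsion point with a non-zero multiple in
$A[\p]+A[\bar{\p}]$. Let $P'$ be its $p$-primary part, of exact order $p^n$.
Then $p^{n-1}P'$ is a non-zero point of $A[\p]+A[\bar{\p}]$.
After exchanging $\p$ and $\bar{\p}$ if necessary, we may assume that the component
$Z$ of $P'$ in $A[\p^\infty]$ has exact order $p^n$.
Choose $\iota$ with $\p_\iota = \p$, and put $\pi := t(Z)$.

If $\bar{\p} \neq \p$, then $p \equiv 1 \bmod d$, and
$A[\bar{\p}^\infty] = G_{\{-1\}}$ is \'etale.
So in all cases the components of $P'$ in the connected factors other than $G$ have
order less than $p^n$.
Since $p \equiv \pm 1 \bmod d$, Lemma \ref{lem:gaps} (2) shows that all connected
factors have dimension one and the same height $f$.
By \eqref{eq:valuation}, these components are congruent to zero modulo $\pi^{p^f}$,
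and $p^f>d>2g$.
The \'etale components of $P'$ and the prime-to-$p$ part of $P$ lie in $\sJ(W)$.
Therefore Proposition \ref{prop:one-dim} (2) applies to $Q := P-Z$, and
$P \notin \Theta$.
\qed

\subsection{Galois action and linear coordinates}\label{sect:galois}
We return to an arbitrary prime $p \nmid d$.
Let $U \cong (O/pO)^*$ be the group of elements of finite order prime to $p$ in
$(O \otimes \Z_p)^*$.
For $\lambda \in (\Z/d\Z)^*$, let $\sigma_\lambda$ be the automorphism of
$O \otimes \Z_p$ with $\zeta \mapsto \zeta^\lambda$.
Let $\chi_\lambda : U \to W^*$ be the restriction of the homomorphism
$O \otimes \Z_p \to W$ with $\zeta \mapsto \zeta^\lambda$.
Thus $u \in U$ acts on $\xi_\nu$ by $\chi_\nu(u)$ for $\nu \in \Phi$.

\begin{lemma}\label{lem:characters}
The characters $\prod_\lambda \chi_\lambda^{n_\lambda}$ with
$0 \leq n_\lambda \leq p-2$ are pairwise distinct.
\end{lemma}

\begin{proof}
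Let $f$ be the order of $p$ modulo $d$. The group $U$ is a product of cyclic groups
of order $p^f-1$, indexed by the cosets of $\langle p \rangle$ in $(\Z/d\Z)^*$.
The character $\chi_\lambda$ is faithful on the factor indexed by
$\lambda \langle p \rangle$ and trivial on the others, and
$\chi_{p\lambda} = \chi_\lambda^p$.
The lemma follows from the uniqueness of expansions in base $p$.
\end{proof}

The reflex norm of the type $\Phi$ is
$\rho(u) := \prod_{\kappa \in \Phi} \sigma_\kappa^{-1}(u)$.
We use the following part of the main theorem of complex multiplication
\cite[\S 7, Theorem 11 and its corollaries]{ST}.
The abelian variety $A$ and its $O$-action are defined over $\Q(\zeta)$, and $A$ has
good reduction above $p$. Consequently, the subgroup of
$\operatorname{Gal}(\bar{\Q}/\Q(\zeta))$ generated by the inertia groups above $p$
acts on $A[p^\infty]$ with image $\rho((O \otimes \Z_p)^*)$.
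This subgroup fixes all torsion points of $J$ of order prime to $p$, and it
preserves $\Theta$.
Hence, for a torsion point $Q$ of order prime to $p$ and $Z \in A[p^\infty]$,
\begin{equation}\label{eq:conjugates}
 Q+Z \in \Theta \quad \Longrightarrow \quad
 Q+\rho(u)Z \in \Theta \quad \text{for all } u \in U.
\end{equation}

Let $\hat{A}$ be the product of the connected factors $G_C$ with
$C \subset (\Z/d\Z)^*$. Its torsion subgroup is $\hat{A}_\iota[p^\infty]$.
We now choose coordinates on it.
Write the logarithm of $G_C$ as $\sum_{\nu \in C \cap \Phi} l_\nu \xi_\nu$.
In any system of coordinates over $W$, the differentials $dl_\nu$ are integral.
So the truncation $l_\nu'$ of $l_\nu$ to total degree less than $p$ has coefficients
in $W$. Put
\[ X_\nu := \frac{1}{|U|} \sum_{u \in U} \chi_\nu(u)^{-1}\, u^* l_\nu'. \]
Since $u^* l_\nu = \chi_\nu(u) l_\nu$, we have
\begin{equation}\label{eq:coordinates}
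 u^* X_\nu = \chi_\nu(u) X_\nu, \qquad
 X_\nu \equiv l_\nu \quad \text{modulo terms of degree} \geq p.
\end{equation}
The $X_\nu$ with $\nu \in C \cap \Phi$ are coordinates on $G_C$ over $W$.
Together, the $X_\nu$ with $\nu \in \Phi$ are coordinates on $\hat{A}$.

\begin{proposition}\label{prop:averaging}
Suppose that $A$ is simple. Let $Q \in J$ be a torsion point of order prime to $p$,
and let $0 \neq Z \in \hat{A}_\iota[p^\infty]$.
Choose $\mu \in \Phi$ for which $v(X_\mu(Z))$ is minimal.
If $m_\mu(\bar{Q}) \leq p-2$, then $Q+Z \notin \Theta$.
\end{proposition}

\begin{proof}
Put $m := m_\mu(\bar{Q})$.
The restriction of $\theta(Q+\cdot\,)$ to $\hat{A}$ is a power series $F$ in the
$X_\nu$ with coefficients in $W$.
By \eqref{eq:coordinates}, the coefficient of $X_\mu^m$ in $F$ is
$(\partial_\mu^m \theta)(Q)/m!$, which is a unit.

The automorphism $\rho(u)$ multiplies $X_\nu$ by $\eta_\nu(u)$, where
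\[ \eta_\nu := \chi_\nu \circ \rho
   = \prod_{\kappa \in \Phi} \chi_{\nu\kappa^{-1}}
   = \prod_{\lambda \,:\, \nu \in \lambda\Phi} \chi_\lambda. \]
Suppose that $Q+Z \in \Theta$. By \eqref{eq:conjugates}, we get
\begin{equation}\label{eq:average}
 0 = \frac{1}{|U|} \sum_{u \in U} \eta_\mu(u)^{-m} F(\rho(u)Z) = F_0(Z),
\end{equation}
where $F_0$ is the part of $F$ formed by the monomials $\prod X_\nu^{r_\nu}$ with
$\prod \eta_\nu^{r_\nu} = \eta_\mu^m$.

We claim that $X_\mu^m$ is the only such monomial of degree at most $m$.
Indeed, if $\sum r_\nu \leq m \leq p-2$, then Lemma \ref{lem:characters} gives, for
every $\lambda \in (\Z/d\Z)^*$,
\[ \sum_{\nu \in \Phi \cap \lambda\Phi} r_\nu =
   \begin{cases} m & \text{if } \mu \in \lambda\Phi, \\
                 0 & \text{otherwise.} \end{cases} \]
Taking $\lambda=1$, we find $\sum r_\nu = m$.
Suppose $r_\nu>0$. Taking $\lambda = \nu\kappa^{-1}$ for each $\kappa \in \Phi$, we
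find $\mu\nu^{-1}\Phi = \Phi$.
As $A$ is simple, the type $\Phi$ is primitive, that is, its stabilizer in
$(\Z/d\Z)^*$ is trivial \cite[\S 8.2]{Shimura}.
So $\nu=\mu$, and the claim is proved.

The term $X_\mu^m$ contributes to $F_0(Z)$ an element of valuation
$m\, v(X_\mu(Z))$, which is finite because $Z \neq 0$.
By the claim and the choice of $\mu$, all other terms have valuation at least
$(m+1)v(X_\mu(Z))$.
Hence $F_0(Z) \neq 0$, which contradicts \eqref{eq:average}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $Q$ be a torsion point of order prime to $p$, and let
$0 \neq Z \in A[p^\infty]$.
Choose a prime $\p$ above $p$ for which the component of $Z$ in $A[\p^\infty]$ has
the largest order. Then choose $\iota$ with $\p_\iota = \p$.

Since $p \equiv -1 \bmod d$, the orbits in $(\Z/d\Z)^*$ are the pairs
$\{ \nu, -\nu \}$ with $\nu \in \Phi$.
Each $G_{\{\nu,-\nu\}}$ is a formal group of dimension one and height two, with
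parameter $X_\nu$.
So $Z \in \hat{A}_\iota[p^\infty]$, and \eqref{eq:valuation} shows that
$v(X_\nu(Z))$ is minimal for $\nu=1$.
By Corollary \ref{cor:order} (2), we have $m_1(\bar{Q}) \leq N \leq p-2$.
Proposition \ref{prop:averaging} now gives $Q+Z \notin \Theta$.
\qed

\subsection{Proof of Theorem \ref{thm:C}}
The origin lies on $\Theta$. The bound for $\Delta$ and the equality
$\hat{A}_\iota[p^\infty] \cap \Theta = \{ 0 \}$ for $p \nmid \Delta$ follow from
Proposition \ref{prop:Delta} and from Proposition \ref{prop:averaging} with $Q=0$.

Since $1 \in WG$, the factor $A[\p_\iota^\infty] = G_{\langle p \rangle}$ is
connected, so it lies in $\hat{A}_\iota[p^\infty]$. Varying $\iota$, we obtain the
assertion for every $\p$ above $p$.
If $-1 \in \langle p \rangle$, then every orbit in $(\Z/d\Z)^*$ meets $WG$ by
Lemma \ref{lem:gaps} (2). In that case $A[p^\infty] = \hat{A}_\iota[p^\infty]$.
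\qed

\section{Examples}\label{sect:examples}

\subsection{Fermat quotients of prime degree}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Here $d=2g+1$, $A=J$ and $N+2 = (d^2+15)/8$.
By Koblitz and Rohrlich \cite{KR}, $J$ is simple unless the triple $(a,b,-1)$ is
proportional modulo $d$ to $(1,\omega,\omega^2)$ with $\omega^2+\omega+1 \equiv 0$.
Since $b \equiv 1-a$, this happens only if $a^2-a+1 \equiv 0 \bmod d$.
So (1) follows from Theorem \ref{thm:B}.
Part (2) follows from Theorem \ref{thm:C}, because $\Delta$ has at most
$\log_2 |\Delta|$ prime divisors, and every subgroup of even order of
$(\Z/d\Z)^*$ contains $-1$.
\end{proof}

\subsection{Other examples}

\begin{example}
The curve $y^2 = x^{2g+1}+x$ has an automorphism of order $d=4g$ fixing its point
at infinity.
For $\p$ above $p \equiv \pm 1 \bmod 4g$, Theorem \ref{thm:A} (1) gives
\[ (A[\p^n]+J[2]) \cap \Theta \subset J[2] \qquad \text{for all } n \geq 1. \]
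Miyasaka and Yamazaki \cite[Theorem 1.1]{MY} proved this for $n=1$ and
$p \equiv 1 \bmod 4g$. The extension to $n>1$ is one of the problems raised in
\cite[Remark 1.3]{MY}.
\end{example}

\begin{example}\label{ex:klein}
For $d=7$ and $a=3$, the curve \eqref{eq:curve} is the Klein quartic, that is, the
modular curve $X(7)$, and $\infty$ is a cusp.
Let $\sigma$ be an involution of $X$; the quotient is an elliptic curve.
The classes of the divisors $S+\sigma(S)-2\infty$ for $S \in X$ lie on $\Theta$.
They form a translate of an elliptic curve in $J$ by the class of
$\sigma(\infty)-\infty$, which is torsion by the Manin--Drinfeld theorem
\cite{Drinfeld}.
So for every prime $p$ there are torsion points on $\Theta$ of order divisible by
$p$. Thus Theorem \ref{thm:B} is false without the simplicity assumption.

Moreover, if $p \not\equiv 0, \pm 1 \bmod 7$, then $\p$ and $\bar{\p}$ are the only
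primes above $p$, so that $J[\p]+J[\bar{\p}] = J[p]$.
Hence, for this curve and $p \neq 7$, the conclusion of Theorem \ref{thm:A} (1)
holds if and only if $p \equiv \pm 1 \bmod 7$.
\end{example}

\begin{example}\label{ex:two}
Let $d=2g+1 \geq 5$ be a prime and let $a=b=g+1$.
Then $J$ is simple, $X$ is hyperelliptic, and $\infty$ is a Weierstrass point.
Let $\p$ be a prime above $2$, of residue degree $f$. We claim that
\[ J[\p^\infty] \cap \Theta = \{ 0 \} \quad \Longleftrightarrow \quad d=2^f-1. \]

If $d=2^f-1$, the powers of $2$ modulo $d$ are $1, 2, \ldots, 2^{f-1}$, while all
gaps are odd. So \eqref{eq:dim-one} holds, and Proposition \ref{prop:one-dim} (2)
applies with $Q=0$.

For the converse, note that $\delta$ permutes the $d$ remaining Weierstrass points
cyclically. This identifies $J[2]$ with the space of vectors of even weight in
$\F_2^d$. A vector lies outside $\Theta$ exactly when its weight is $g$ or $g+1$
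\cite[Chapter IIIa]{Tata}.
The subspace $J[\p]$ has dimension $f$ and is stable under cyclic shifts, so the
weights of its vectors add up to $2^{f-1}d$.
If $J[\p] \cap \Theta = \{ 0 \}$, its $2^f-1$ non-zero vectors all have the same
weight, namely the even one of $g$ and $g+1$. This weight exceeds $d/2$, so it is
$(d+1)/2$. Hence $(d+1)(2^f-1) = 2^f d$, that is, $d=2^f-1$.

In particular, $2$ is an exceptional prime in Theorem \ref{thm:C} for this curve
whenever $d$ is not a Mersenne prime.
\end{example}

\end{document}
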